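\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\score}{score}

\title{Linear Regression with Self-Selection Bias\\ at the Optimal Rate and without Uncoveredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

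\begin{document}
\maketitle

\begin{abstract}
We study how to recover $k$ linear regressors in $n$ dimensions, to error $\eps$, from the maximum of their noisy responses. Zhou recently gave the first polynomial-time algorithm. It uses $(nk/\eps)^{\poly(\kappa)}$ samples and time, where $\kappa$ is the ratio of the norm bound to the uncoveredness parameter. We give a polynomial-time algorithm that uses $(n/\eps^2)(k\kappa)^{O(\kappa^4)}$ samples, and we prove that $(n/\eps^2)k^{\Omega(\kappa^4)}$ are necessary.

We also weaken the hypotheses. Uncoveredness can be replaced by convex position, which is the identifiability condition of max-linear regression. For Gaussian noises that are not perfectly correlated, pairwise separation is enough. The joint law of the noises may be unknown, provided they share a subgaussian marginal. This proviso cannot be dropped: with unequal marginals, we prove a superpolynomial statistical query lower bound.

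The algorithm weights each sample by an exponential of its response and splits the covariate into independent views. Some views then follow a spherical Gaussian mixture up to a small multiplicative error, while another view controls the mixture weights.
\end{abstract}

\section{Introduction}

In Roy's model of occupational choice \cite{Roy51}, a worker with features $x$ would earn $\ip{w_i}{x}+\xi_i$ in occupation $i$ and takes the occupation that pays best. In the market model of Fair and Jaffee \cite{FJ72}, the quantity traded is the smaller of supply and demand. In both cases the analyst sees an extreme of several linear models, often without learning which model produced it.

\paragraph{Unknown-Index Maximum Self-Selection.}
We observe a covariate in $\R^n$ and the largest of $k$ noisy affine responses, but not its index. When all responses share one noise variable, this is max-affine regression. Earlier work on self-selection assumes that the regressors have norm at most $B$ and are \emph{uncovered}, meaning that $|\ip{w_i}{w_j}|\le\|w_j\|^2-\Delta^2$ for $i\ne j$. We write $\kappa=B/\Delta$.

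\paragraph{Computational and Statistical Efficiency.}
The first finite-sample algorithm, due to Cherapanamjeri, Daskalakis, Ilyas and Zampetakis \cite{CDIZ23}, is exponential in $k$. Gaitonde and Mossel \cite{GM24} showed that $\widetilde O(n)\poly(k,1/\eps)$ samples suffice for fixed $\kappa$ and arbitrary subgaussian noise. Their running time is exponential in $k$, and remains so after the improvement of Kalavasis, Mehrotra and Zhou \cite{KMZ26}. Zhou \cite{Zho26} then obtained sample complexity and time $(nk/\eps)^{\poly(\kappa)}$ for Gaussian noises with a known common correlation.

This leaves three questions. What is the correct polynomial? Is uncoveredness needed? Does polynomial time extend to the noise model of \cite{GM24}? We address all three.

\subsection{Our Contributions}

\begin{definition}[Maximum Self-Selection]\label{def:model}
Let $k\ge2$ and $B\ge1\ge\Delta>0$. The unknowns are $w_1,\dots,w_k\in\R^n$ and $b_1,\dots,b_k\in\R$, with $\|w_i\|,|b_i|\le B$. A sample is a pair $(X,Y)$ with
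\[
X\sim N(0,I_n),\qquad Y_i=\ip{w_i}{X}+b_i+\xi_i,\qquad Y=\max_i Y_i .
\]
The noise vector $\xi$ is independent of $X$, and $\E e^{s\xi_i}\le e^{s^2B^2/2}$ for all real $s$. Its coordinates may be dependent. The noise is \emph{homogeneous} if all $\xi_i$ have the same law. It is \emph{known} if its law is exchangeable and the algorithm can sample from it.
\end{definition}

The noise in \cite{Zho26} is standard Gaussian with a given correlation $\rho\in[0,1]$, so it is known in this sense. An algorithm \emph{recovers the parameters to error $\eps$} if, after reordering its output, $\|\wh w_i-w_i\|+|\wh b_i-b_i|\le\eps$ for all $i$. Algorithms are given $k,B,\Delta$, and time counts real arithmetic operations.

\begin{assumption}[Separation]\label{ass:sep}
At least one of the following holds.
\begin{itemize}[leftmargin=3em]
\item[(U)] $\ip{w_j}{w_j-w_i}\ge\Delta^2$ for all $i\neq j$.
\item[(C)] $\dist(w_j,\conv\{w_i:i\ne j\})\ge\Delta$ for all $j$.
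\end{itemize}
\end{assumption}

Uncoveredness implies (U). Condition (C), convex position, also admits examples such as $w_2=2w_1$. Some such condition is unavoidable: with shared noise and zero intercepts, a regressor in the hull of the others has no effect on $Y$.

\begin{theorem}[Optimal Recovery in Polynomial Time]\label{thm:main}
Under Assumption~\ref{ass:sep}, for $\eps,\delta\in(0,1/3)$, an algorithm recovers the parameters to error $\eps$ with probability $1-\delta$ from
\begin{enumerate}[label=(\roman*)]
\item $\dfrac{n}{\eps^2}\,(k\kappa)^{O(\kappa^4)}\log(1/\delta)$ samples, if the noise is known;
\item $n\,(k\kappa/\eps)^{O(\kappa^4)}\log(1/\delta)$ samples, if the noise is unknown and homogeneous.
\end{enumerate}
Its running time is at most $n^2\log(1/\delta)$ times the sample bound.
\end{theorem}

In part (i), the exponents of $n$ and $\eps$ no longer depend on $\kappa$. For large $k$, the bound is optimal in the model of \cite{Zho26} up to the constant in the exponent of $k$.

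\begin{theorem}[Sample Lower Bound]\label{thm:lower}
Let $\kappa\ge3$, let $k$ be large in terms of $\kappa$, and let $n\ge2k$ and $\eps\le\Delta^2/(3B)$. Recovering uncovered regressors to error $\eps$ with probability $2/3$ requires $\Omega(n\eps^{-2}k^{\kappa^4/128})$ samples, even if $b=0$ and $\xi_1=\dots=\xi_k\sim N(0,1)$.
\end{theorem}

For $\rho<1$, which includes the original model of \cite{CDIZ23}, convex position is not needed either.

\begin{theorem}[Pairwise Separation Suffices]\label{thm:pairwise}
Let the noises be jointly Gaussian with unit variances and unknown correlations, all at most a given $\rho\in[0,1)$. In place of Assumption~\ref{ass:sep}, suppose only that $\|w_i-w_j\|\ge\Delta$ for $i\ne j$. Put $\bar\kappa=B/\min\{\Delta,\sqrt{1-\rho}\}$. Then $(nk\bar\kappa/\eps)^{O(\bar\kappa^4)}\log^2(1/\delta)$ samples and time suffice to recover the parameters to error $\eps$ with probability $1-\delta$.
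\end{theorem}

Our last result concerns the full noise model of \cite{GM24}, where polynomially many samples suffice. A \emph{statistical query (SQ) algorithm} \cite{Kea98} adaptively chooses functions $\Psi$ with values in $[-1,1]$. It receives each $\E\Psi(X,Y)$ up to an adversarial error bounded by a given tolerance.

\begin{theorem}[Homogeneity Cannot Be Dropped]\label{thm:sq}
There are absolute constants $B,\Delta$ such that the following holds for every $A\ge1$ and all large $n=k$. Consider the instances of Definition~\ref{def:model} with uncovered regressors and $b=0$. An SQ algorithm with tolerance $k^{-A}$ that recovers the regressors of every such instance to error $1/4$, with probability $2/3$, makes more than $k^A$ queries.
\end{theorem}

Theorem~\ref{thm:lower} is a worst-case bound, proved for uncovered regressors and $\rho=1$. We do not know whether the exponent $\kappa^4$ can be lowered under (C) or for $\rho<1$. We also do not claim that the dependence on $\eps$ is optimal in Theorem~\ref{thm:main}(ii) or Theorem~\ref{thm:pairwise}.

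\subsubsection{Technical Contributions}
There are three new ingredients in the algorithm. The first is a reduction to Gaussian mixtures whose error is multiplicative and is controlled by pairwise distances alone. The second is a positive weight that suppresses recovered regressors without modelling their noise. The third is a multiscale list decoder, which tolerates enough error to give the exponent $\kappa^4$.

\section{Technical Overview}
Here $B=1$ and $L\approx\log k$.

\subsection{Prior Techniques}
Zhou \cite{Zho26} observed that the Hermite moments of $X$, restricted to a tail slice of $Y$, are close to sums of tensor powers of the regressors. That algorithm compresses the tensors by the iterative projections of \cite{LL22,DK25}. It subtracts recovered regressors by simulating their responses, and it finishes with least squares on a region where one regressor almost always wins. We keep this outline: decompose, peel, refine. Uncoveredness enters each step of \cite{Zho26}, and the subtraction needs the noise law, so we carry out each step differently.

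\subsection{Our Approach}

\paragraph{Tilting.}
We have $0\le\sum_ie^{tY_i}-e^{tY}\le\sum_{i<l}e^{t(Y_i+Y_l)/2}$. Averaging over a Gaussian covariate shrinks each cross term by a factor $e^{-t^2\|w_i-w_l\|^2/8}$, whatever the noise and intercepts are. Thus, under the weight $e^{tY}$, the covariate is nearly a mixture of the Gaussians $N(tw_i,I)$. A small part of the variance of $X$ is enough for this. We split $X$ into independent views and use the other views freely.

\paragraph{Peeling.}
Only the heaviest components of the mixture are visible. Let $h$ be the support function of the recovered regressors. We multiply the weight by $e^{-ah(U)}$, where $U$ is the view that carries most of the variance. Recovered regressors then have weight about $1$. A regressor at distance $\Delta$ from their hull has weight about $e^{a^2\Delta^2/2-a\sqrt L}$. So $a\approx\sqrt L/\Delta^2$ suffices, at a cost of $e^{O(a^2)}=k^{O(1/\Delta^4)}$.

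\paragraph{List Decoding.}
Suppose we know a point within distance $D$ of the heaviest regressor. We lower $t$ slightly and add a linear tilt toward that point, which localizes the mixture at scale $D$. Tensors of order $O(L)$ then yield a polynomial list containing a point within $D/2$. After $O(\log\kappa)$ such steps, a variance test selects the correct candidates.

\paragraph{Refinement.}
Least squares under a shifted Gaussian has a small bias. When the noise is known, simulating this bias gives a contraction, and hence the rate $n/\eps^2$.

\subsection{Organization}
Sections~\ref{sec:related} and~\ref{sec:prelim} cover related work and preliminaries. Sections~\ref{sec:tilt}--\ref{sec:ls} develop the four steps above. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:pairwise}, and Section~\ref{sec:lower} proves the lower bounds.

\section{Related Works}\label{sec:related}

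\paragraph{Self-Selection and Max-Affine Regression.}
The rate $n/\eps^2$ was known, up to logarithms, from an inverse-polynomial warm start when $\rho=0$ \cite{KMZ26} or $\rho=1$ \cite{GPGR22}. The reduction to $k$ dimensions in Lemma~\ref{lem:subspace} adapts \cite{CDIZ23,GM24,GPGR22}. Gaitonde and Mossel \cite{GM24} showed that an uncovered regressor may win with probability only $k^{-\Theta(\kappa^4)}$, and Theorem~\ref{thm:lower} combines this phenomenon with Fano's inequality. Correcting a bias by simulation is the idea of indirect inference \cite{GMR93}.

\paragraph{Gaussian Mixture Models.}
Iterative projections are due to Liu and Li \cite{LL22} and were generalized by Diakonikolas and Kane \cite{DK25}. Splitting a Gaussian into independent views is known as data fission \cite{LDWR23}. Do and Dao \cite{DD26} use it for mixture density estimation, with one view for selection and others for moments. The diagonalization in Section~\ref{sec:pairwise} is that of \cite{HK13}, as in \cite{Zho26}.

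\paragraph{Learning Polytopes.}
Bhattacharyya, Kannan and Kumar \cite{BKK23} learn a polytope under condition (C) from an approximate optimization oracle. Our samples give only noisy values at random points.

\paragraph{Statistical Query Lower Bounds.}
We use the correlation argument of \cite{FGRVX17} and the one-dimensional moment matching of \cite{DKS17}. The additional difficulty is to realize the moment matching by a valid noise law, for which we use maxima of Poisson processes \cite{Res87}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperparameters}
Outside Section~\ref{sec:lower} we divide $Y$ by $B$, so that $B=1$ and $\Delta=1/\kappa$. This divides the target error by $B\le\kappa$ and changes none of the stated bounds. Let $L$ be an integer with $K:=e^L\ge100\max\{n,k,1/\Delta\}$. Let $C_\star$ be a sufficiently large absolute constant, and put
\[
S=\frac{C_\star L}{\Delta^2},\qquad a=\frac{C_\star\sqrt L}{\Delta^2},\qquad t_0=\sqrt{a^2+S},\qquad \zeta=K^{-3}.
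\]
Then $S=a\sqrt L\le a^2$, $t_0\le2a$, $a^2\Delta^2=C_\star S$, and $e^{O(a^2)}=K^{O(\Delta^{-4})}$. Sections~\ref{sec:tilt}--\ref{sec:peel} assume only the following.

\begin{condition}\label{cond}
For all $i\ne l$ we have $\|w_i\|,|b_i|\le1$ and $\|w_i-w_l\|\ge\Delta$. The noise is independent of $X$ and centered, $\E e^{s\xi_i}\le e^{s^2}$ for all $s$, and $\E e^{t\xi_i}\le2\,\E e^{t\xi_l}$ for $0\le t\le t_0$.
\end{condition}

\subsection{Standard Facts}
Norms are Euclidean for vectors and spectral for matrices.

\begin{fact}\label{fact:top}
Let $A\succeq vv^\top$ have rank at most $k$, and let $\wh A$ be symmetric with $\|\wh A-A\|\le\epsilon$. If $\Pi$ projects onto the top $k$ eigenvectors of $\wh A$, then $\|(I-\Pi)v\|^2\le2\epsilon$.
\end{fact}
Indeed, $\lambda_{k+1}(\wh A)\le\epsilon$ by Weyl's inequality, so $y^\top Ay\le2\epsilon$ for every unit $y\in\ker\Pi$.

\begin{fact}[see \cite{ODo14,Ver18}]\label{fact:std}\leavevmode
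\begin{enumerate}[label=(\alph*)]
\item A polynomial $q$ of degree $d$ in Gaussian variables has $\|q\|_{L^4}\le3^{d/2}\|q\|_{L^2}$.
\item For probability measures $P,Q$, we have $\log\E_Pe^f\ge\E_Qf-\mathrm{KL}(Q\|P)$.
\item (Maurey) A point in the convex hull of a subset of the unit ball is within $m^{-1/2}$ of an average of $m$ points of the subset, with repetitions allowed.
\item If $h(u)$ is a maximum of $k$ linear forms of norm at most $1$ and $G\sim N(0,I)$, then $\E h(G)\le\sqrt{2\log k}$.
\item (Davis--Kahan) If an eigenvalue of a symmetric matrix is at distance $g$ from the others, a symmetric perturbation of norm $\epsilon$ moves its unit eigenvector by $O(\epsilon/g)$, up to sign.
\item Let $G,G'$ be jointly standard Gaussian with correlation $\varrho$. If $g(G)$ is orthogonal to all polynomials in $G$ of degree at most $D$, then $|\E g(G)g(G')|\le|\varrho|^{D+1}\E g(G)^2$.
\end{enumerate}
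\end{fact}

\section{Structure of Tilted Moments}\label{sec:tilt}

Our coarse estimates all come from weighted averages of the following form.

\begin{definition}[Experiment]\label{def:exp}
An experiment is given by a set $\wh R$ of at most $k$ points and two points $c,p$, all in the unit ball, by reals $M\ge0$ and $s,\sigma>0$, and by an integer $0\le r\le S$. Put $t^2=a^2+s+(2r+2)\sigma^2$. We require $t\le t_0$ and $M^2\le sS$. The covariate of each sample is split into independent standard Gaussian vectors with
\[
tX=aU+\sqrt s\,V+\sigma(G_1+\dots+G_{2r+2}).
\]
To do so, append $2r+3$ fresh Gaussian vectors to $X$ and apply an orthogonal matrix. Let $h(u)=\max_{w\in\wh R}\ip wu$, with $h=0$ and $c=0$ if $\wh R$ is empty. The weight of the sample is
\[
\Omega=\omega(U)\,e^{M\ip pV/\sqrt s}\,e^{tY},\qquad \omega(U)=\exp\big(-ah(U)+a\ip cU-a^2\|c\|^2/2\big).
\]
\end{definition}

Define $\Omega_i$ by replacing $Y$ with $Y_i$. Put $Z_i=\E\Omega_i$, $Z=\sum_iZ_i$, $\pi_i=Z_i/Z$, and $W_i=\E[\omega(U)e^{a\ip{w_i}U}]$. Integrating each view gives
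\begin{equation}\label{eq:Z}
Z_i=W_i\,e^{tb_i}\,\E e^{t\xi_i}\,\exp\Big(\frac{M^2\|p\|^2}{2s}+M\ip p{w_i}+\frac{t^2-a^2}2\|w_i\|^2\Big).
\end{equation}
Let $\E_i$ denote expectation when the $G_\ell$ are independent with law $N(\sigma w_i,I)$.

\begin{theorem}[Tilted Moment Structure]\label{thm:tilt}
For every polynomial $q$ in $G=(G_1,\dots,G_{2r+2})$,
\[
\Big|\frac{\E[\Omega q]}Z-\sum_i\pi_i\E_iq\Big|\le\tau\sum_i\pi_i\E_i|q|,\qquad \tau=ke^{-s\Delta^2/8}.
\]
If $\xi$ is Gaussian and $\operatorname{Var}(\xi_i-\xi_l)\ge\varsigma^2$ for $i\ne l$, we may take $\tau=ke^{-t^2\varsigma^2/8}$ instead. Moreover, $\E\Omega^4\le Z^4e^{O(a^2)}$.
\end{theorem}

\begin{proof}
Since $\Omega=\max_i\Omega_i$, we have $0\le\sum_i\Omega_i-\Omega\le\sum_{i<l}\sqrt{\Omega_i\Omega_l}$. Condition on $(U,G)$, and let $x_i$ be the conditional mean of $\Omega_i$. The coefficient of $V$ in $\log\Omega_i$ is $m_i=Mp/\sqrt s+\sqrt s\,w_i$, and
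\[
\tfrac12\big\|\tfrac{m_i+m_l}2\big\|^2=\tfrac14\|m_i\|^2+\tfrac14\|m_l\|^2-\tfrac s8\|w_i-w_l\|^2 .
\]
By Cauchy--Schwarz, $\E e^{t(\xi_i+\xi_l)/2}\le(\E e^{t\xi_i}\E e^{t\xi_l})^{1/2}$. For Gaussian noise this inequality gains the factor $e^{-t^2\varsigma^2/8}$. In both cases,
\[
\E\big[\sqrt{\Omega_i\Omega_l}\mid U,G\big]\le\frac\tau k\sqrt{x_ix_l}\le\frac{\tau}{2k}(x_i+x_l).
\]
Hence $|\E[\Omega\mid U,G]-\sum_ix_i|\le\tau\sum_ix_i$. Multiply by $q$ and integrate, using $\E[\Omega_if(G)]=Z_i\E_if$.

For the last claim, replace $h$ by one of the linear forms that define it. This bounds $\log\Omega_i$ above by $t(b_i+\xi_i)$ plus a linear form of norm $O(a)$ in the views. So $\E\Omega^4\le\sum_i\E\Omega_i^4\le e^{O(a^2)}$. By Jensen's inequality and Fact~\ref{fact:std}(d), $Z\ge e^{\E\log\Omega_1}\ge e^{-O(a^2)}$.
\end{proof}

\section{Implicit Tensor Decomposition}\label{sec:decode}

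Fix $\wh R$ and $c$, and hence the $W_i$. Define
\[
\score(i)=\log W_i+t_0b_i+S\|w_i\|^2/2,
\]
and let $j$ be an index of maximum score. This section proves the following result.

\begin{theorem}[List Decoding]\label{thm:decode}
Using $e^{O(a^2)}$ samples and time, we can compute a list of points in the unit ball such that, with probability $1-e^{-a^2/2}$, every listed point is within $\zeta$ of a regressor, and some listed point is within $\zeta$ of $w_j$.
\end{theorem}

We first estimate projected moments, then use them to halve the distance to $w_j$, and finally test candidates. In this section, constants hidden in $K^{O(1)}$ do not depend on $C_\star$.

\subsection{Iterative Projections}
Fix an experiment. Put $\psi(g)=(1,g)\in\R^{n+1}$ and $\chi_i=\psi(\sigma(w_i-p))$. Following \cite{LL22,DK25}, we build maps $P_\ell$ on $(\R^{n+1})^{\otimes\ell}$, each with at most $k$ orthonormal rows, starting from $P_0=1$. For $\ell=1,\dots,r+1$, let
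\[
F=(P_{\ell-1}\otimes I)\bigotimes_{m=1}^{\ell}\psi(G_m-\sigma p),
\]
and define $F'$ in the same way from $G_{r+2},\dots,G_{r+1+\ell}$. Let $\wh A_\ell$ be the symmetrized average of $\Omega FF'^\top$ over fresh samples. Set $P_\ell=O_\ell(P_{\ell-1}\otimes I)$, where the rows of $O_\ell$ are the top $k$ eigenvectors of $\wh A_\ell$ (or all of them, if there are fewer). This recursion applies $P_\ell$ to a product tensor in polynomial time. Define
\[
A_\ell=\sum_i\pi_i\,\big(P_{\ell-1}\chi_i^{\otimes(\ell-1)}\otimes\chi_i\big)\big(P_{\ell-1}\chi_i^{\otimes(\ell-1)}\otimes\chi_i\big)^\top,
\qquad v_i=P_r\chi_i^{\otimes r},
\]
and let $\lambda_i=\|\chi_i\|^{2r}-\|v_i\|^2$ be the squared norm lost in the projection.

\begin{lemma}[Projected Moments]\label{lem:proj}
Put $\epsilon=\tau\sum_i\pi_i(1+\|\chi_i\|^2)^{r+1}+e^{-a^2}$. With $e^{O(a^2)}$ samples and time, with probability $1-e^{-a^2}$, we have $\|\wh A_\ell/Z-A_\ell\|\le\epsilon$ for all $\ell$, and $\pi_i\lambda_i\le2r\epsilon\|\chi_i\|^{2r}$ for all $i$.
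\end{lemma}

\begin{proof}
Under $\E_i$, the vectors $\psi(G_m-\sigma p)$ are independent, with mean $\chi_i$ and second moment $\chi_i\chi_i^\top+\operatorname{diag}(0,I)\preceq(1+\|\chi_i\|^2)I$. So $A_\ell=\sum_i\pi_i\E_iFF'^\top$. For unit vectors $y,y'$, the polynomial $q=\ip yF\ip{y'}{F'}$ satisfies $\E_i|q|\le(1+\|\chi_i\|^2)^{r+1}$. Theorem~\ref{thm:tilt} now bounds the bias by the first term of $\epsilon$.

Under the unweighted law, the same calculation gives $\E q^2\le(2+\sigma^2)^{2r+2}=e^{O(S)}$. By Fact~\ref{fact:std}(a) and Cauchy--Schwarz, $\E[\Omega^2q^2]\le Z^2e^{O(a^2)}$. The matrices have at most $K^2$ rows, so Chebyshev's inequality on each entry controls the sampling error.

By Fact~\ref{fact:top}, applying $O_\ell$ lowers the squared norm of $P_{\ell-1}\chi_i^{\otimes(\ell-1)}\otimes\chi_i$ by at most $2\epsilon/\pi_i$. Later levels multiply this loss by at most $\|\chi_i\|^{2r}$. Sum over $\ell\le r$.
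\end{proof}

\subsection{Halving the Distance}
Call an experiment \emph{balanced} if $M\le S/2$ and $s=S-M-(2r+2)\sigma^2\ge S/4$. Then $t^2=t_0^2-M$ and $\tau\le K^{1-C_\star/32}$. By \eqref{eq:Z}, up to a term independent of $i$,
\[
\log Z_i=\score(i)-\tfrac M2\|w_i-p\|^2+(t-t_0)b_i+\log\E e^{t\xi_i}.
\]
Since $0\le t_0-t\le S/(4a)=\sqrt L/4$, Condition~\ref{cond} gives
\begin{equation}\label{eq:prior}
\frac{\pi_i}{\pi_j}\le K\exp\Big(-\frac M2\big(\|w_i-p\|^2-\|w_j-p\|^2\big)\Big).
\end{equation}

\begin{lemma}[Halving]\label{lem:halve}
Let $\Delta/4<D\le1$ and $\|w_j-p\|\le D$. Run the balanced experiment with
\[
M=480L/D^2,\qquad r=48000L,\qquad \sigma=1/(200D),
\]
and suppose the conclusions of Lemma~\ref{lem:proj} hold. There is a randomized polynomial-time procedure that, with probability $K^{-O(1)}$, outputs a point of the unit ball within $D/2$ of $w_j$.
\end{lemma}

\begin{proof}
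Note that $r\sigma^2=M/400$ and $2r\sigma=MD$. Put $x_i=w_i-p$ and $d_i=\|w_i-w_j\|$. By \eqref{eq:prior},
\[
\pi_j\ge K^{-242},\qquad \pi_i\le K^{241}e^{-M\|x_i\|^2/2}.
\]
Also $\|\chi_i\|^{2r}\le e^{M\|x_i\|^2/400}$ and $(1+\|\chi_i\|^2)^{r+1}\le2^{r+1}e^{M\|x_i\|^2/400}$. Hence $\epsilon\le K^{O(1)-C_\star/32}$. Combining Lemma~\ref{lem:proj} with the trivial bound $\lambda_i\le\|\chi_i\|^{2r}$ gives
\begin{equation}\label{eq:loss}
\sum_i\pi_i\lambda_i\le\sum_i\sqrt{2r\epsilon\pi_i}\,\|\chi_i\|^{2r}\le\sqrt\epsilon\,K^{O(1)}.
\end{equation}

\emph{The procedure.} Draw independent $g_1,\dots,g_r\sim N(0,I)$. Put $\mathsf T=\bigotimes_\ell\psi(g_\ell)$, $z=P_r\mathsf T$, and $N=(z\otimes I)^\top\wh A_{r+1}(z\otimes I)$, with rows and columns indexed by $0,\dots,n$. Output the projection onto the unit ball of
\[
p+(N_{01},\dots,N_{0n})/(\sigma N_{00}).
\]
If there were no estimation error and no projection loss, this point would be
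\[
\bar w=\frac{\sum_i\pi_iQ_iw_i}{\sum_i\pi_iQ_i},\qquad Q_i=\ip{\mathsf T}{\chi_i^{\otimes r}}^2=\prod_\ell(1+\sigma\ip{x_i}{g_\ell})^2 .
\]

\emph{The ideal output.} Let $\E'$ denote expectation when each $g_\ell$ has mean $\nu=x_j/D$, where $\|\nu\|\le1$. Then $\E'Q_i=((1+\sigma\ip{x_i}\nu)^2+\sigma^2\|x_i\|^2)^r$. Using $1+y\le e^y$, and $\log(1+y)\ge y-y^2/2$ for $y\ge0$, we get
\[
\E'Q_i\le e^{M\ip{x_i}{x_j}+M\|x_i\|^2/200},\qquad \E'Q_j\ge\max\big\{1,\ e^{M\|x_j\|^2-MD^2/400}\big\}.
\]
If $d_i\ge D/4$, then $\|x_i\|\le5d_i$, so \eqref{eq:prior} gives
\[
\frac{\pi_i\E'Q_i}{\pi_j\E'Q_j}\le K\exp\Big(-\frac{Md_i^2}2+\frac{M\|x_i\|^2}{200}+\frac{MD^2}{400}\Big)\le Ke^{-Md_i^2/3}\le K^{-9}.
\]
Thus $H=\pi_jQ_j-K^5\sum_{i:d_i\ge D/4}\pi_iQ_i$ has $\E'H\ge\pi_j/2$. Let $\mathcal G=\{H\ge\pi_j/4\}$, and let $\mathcal L$ be the likelihood ratio of the shifted law of the $g_\ell$. Then
\[
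\tfrac14\le\E'[Q_j\mathbf 1_{\mathcal G}]\le\big(\E[Q_j^2\mathcal L^2]\,\Prb(\mathcal G)\big)^{1/2}.
\]
The expectation $\E[Q_j^2\mathcal L^2]$ is a product of $r$ factors, each $O(1)$ because $\|\nu\|\le1$ and $\sigma\|x_j\|\le1$. So $\Prb(\mathcal G)\ge K^{-O(1)}$. On $\mathcal G$ we have $\sum_i\pi_iQ_i\ge K^{-243}$ and $\|\bar w-w_j\|\le D/4+2K^{-5}\le D/3$.

\emph{The errors.} Put $e_i=\ip z{v_i}-\ip{\mathsf T}{\chi_i^{\otimes r}}$. Since $\E\mathsf T\mathsf T^\top=I$, we have $\E e_i^2=\lambda_i$ and $\E\|z\|^2\le k$. By \eqref{eq:loss} and Markov's inequality, on at least half of $\mathcal G$ we also have $\sum_i\pi_ie_i^2\le\sqrt\epsilon K^{O(1)}$ and $\|z\|^2\le K^{O(1)}$. By Cauchy--Schwarz and $\|\chi_i\|\le K$,
\[
\Big\|\frac NZ-\sum_i\pi_iQ_i\chi_i\chi_i^\top\Big\|\le\epsilon\|z\|^2+K^2\sum_i\pi_i\big|\ip z{v_i}^2-Q_i\big|\le\epsilon^{1/4}K^{O(1)}\sum_i\pi_iQ_i .
\]
For large $C_\star$, the computed point is therefore within $D/6$ of $\bar w$. Projecting it onto the unit ball does not increase its distance to $w_j$.
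\end{proof}

\subsection{Proof of Theorem~\ref{thm:decode}}

\begin{proof}
Start with the list $\{0\}$. For each $D=1,\frac12,\frac14,\dots$ with $D>\Delta/4$, replace every listed point $p$ by the outputs of $a^2K^{O(1)}$ runs of the procedure in Lemma~\ref{lem:halve}. Unless an event of probability $2e^{-a^2}$ occurs at some scale, the final list contains a point within $\Delta/4$ of $w_j$. For large $C_\star$, the list has size $(a^2K^{O(1)})^{O(\log(2/\Delta))}\le e^{a^2/4}$.

For each point $p$ of the final list, run the balanced experiment with $M=S/2$, $r=0$ and $\sigma=1$. Here $\epsilon\le K^{2-C_\star/32}$, and $A_1$ is the second moment matrix of $(1,w_i-p)$ under $\pi$. Dividing $\wh A_1$ by its top-left entry, we obtain estimates of
\[
\bar w=\sum_i\pi_iw_i\qquad\text{and}\qquad \mathsf v=\sum_i\pi_i\|w_i-\bar w\|^2
\]
with error $O(n\epsilon)\le\zeta^2/10$. If the estimate of $\mathsf v$ is at most $\zeta^2/8$, we output the estimate of $\bar w$, projected onto the unit ball.

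In that case $\mathsf v\le\zeta^2/4$, so some regressor is within $\zeta/2$ of $\bar w$ and within $\zeta$ of the output. Conversely, suppose $\|p-w_j\|\le\Delta/4$. Then $\|w_i-p\|\ge3\Delta/4$ for $i\ne j$, so \eqref{eq:prior} gives $1-\pi_j\le K^{2-C_\star/8}$. The test passes, and the output is within $\zeta$ of $w_j$. A union bound over all experiments finishes the proof.
\end{proof}

\section{Peeling by Reweighting}\label{sec:peel}

We now choose $\wh R$ and $c$ so that Theorem~\ref{thm:decode} finds a new regressor.

\begin{theorem}[Coarse Recovery]\label{thm:coarse}
Using $e^{O(a^2)}$ samples and time, with probability $0.99$, we can find a set $\wh R=\{\wh w_i\}_{i\in R}$ in the unit ball, where $\emptyset\neq R\subseteq[k]$ and $\|\wh w_i-w_i\|\le\zeta$. Every regressor is at distance less than $\Delta$ from $\conv\{w_i:i\in R\}$. Under (U) or (C), $R=[k]$.
\end{theorem}

Let $\mathcal C$ consist of $0$ and all averages of $m=\lceil100/\Delta^2\rceil$ points of $\wh R$.

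\begin{lemma}[A New Regressor Has the Top Score]\label{lem:peel}
Let $\wh R=\{\wh w_i\}_{i\in R}$ be nonempty, with $\|\wh w_i-w_i\|\le\zeta$. Suppose that some $l\notin R$ is at distance at least $\Delta$ from $\conv\{w_i:i\in R\}$, or that (U) holds and $R\ne[k]$. Then, for some $c\in\mathcal C$, no index of maximum score lies in $R$.
\end{lemma}

\begin{proof}
We have $W_i=\E\exp(a\ip{w_i}U-ah(U))$ with $U\sim N(ac,I)$. For $i\in R$, the inequality $h(U)\ge\ip{\wh w_i}U$ gives $\log W_i\le2a^2\zeta$. For $l\notin R$ and any vector $v$, apply Fact~\ref{fact:std}(b) with $Q=N(av,I)$. Since $h$ is subadditive, Fact~\ref{fact:std}(d) gives
\[
\log W_l\ge a^2\Big(\ip{w_l}v-h(v)-\tfrac12\|v-c\|^2\Big)-2a\sqrt L .
\]
If $w_l$ is at distance at least $\Delta$ from the hull, take $c=0$ and $v=\Delta u$. Here $u$ is a unit vector with $\ip u{w_l-w_i}\ge\Delta$ for all $i\in R$. The bracket is then at least $\Delta^2/2-\zeta$.

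Otherwise (U) holds, and we take any $l\notin R$ and $v=w_l$. By Fact~\ref{fact:std}(c), some $c\in\mathcal C$ has $\|w_l-c\|\le\Delta+\zeta+\Delta/10\le1.2\Delta$. The bracket is then at least $0.28\Delta^2-\zeta$.

In both cases, for every $i\in R$,
\[
\score(l)-\score(i)\ge\frac{a^2\Delta^2}5-2a\sqrt L-2t_0-\frac S2\ge\Big(\frac{C_\star}5-7\Big)S>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Start with $\wh R=\emptyset$. In each round, apply Theorem~\ref{thm:decode} for every $c\in\mathcal C$. If some output is farther than $\Delta/2$ from all of $\wh R$, add one such output to $\wh R$. Otherwise stop. We also stop when $|\wh R|=k$. There are at most $k(k^m+1)\le e^{a^2/4}$ calls, so all of them succeed with probability $0.99$. Each added point then approximates a new regressor. The first round adds a point, and so does every round in which Lemma~\ref{lem:peel} applies.
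\end{proof}

\section{Shifted Least-Squares}\label{sec:ls}

Here we return to Definition~\ref{def:model}, with $B=1$ and Assumption~\ref{ass:sep}. Put $\gamma=\Delta^2$. Under either (U) or (C), each $j$ has a unit vector $u$ with $\ip u{w_j-w_i}\ge\gamma$ for all $i\ne j$. We write $\theta_i=(w_i,b_i)$ and $|(w,b)|=\|w\|+|b|$.

\begin{theorem}[Refinement]\label{thm:ls}
Given estimates of all $w_i$ to error $\gamma/32$, we can recover the parameters to error $\eps$ with probability $0.97$. This takes $n(k/(\Delta\eps))^{O(\Delta^{-4})}$ samples in general, and $n\eps^{-2}(k/\Delta)^{O(\Delta^{-4})}$ samples if the noise is known. The time per sample is $O(nk^2)$, after polynomial preprocessing.
\end{theorem}

By solving the maximum-margin problem for the estimates, we find unit vectors $u_j$ with $\ip{u_j}{w_j-w_i}\ge3\gamma/4$ for $i\ne j$. Let $\Prb^{(j)}$ be the law in which $X\sim N(\Gamma u_j,I)$ and the noise is unchanged.

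\begin{lemma}[One Regressor Wins]\label{lem:win}
For $\beta\in(0,1]$, there is $\Gamma=O\big(\gamma^{-1}\sqrt{\log(k/(\gamma\beta))}\big)$ with $\Gamma\ge6$ and the following property. For any parameters within $\gamma/8$ of the true ones, $j$ fails to be the unique maximizer with $\Prb^{(j)}$-probability at most $\lambda$, where $k\Gamma^2\lambda^{1/4}\le\beta$.
\end{lemma}

\begin{proof}
For such parameters, $Y_i-Y_j$ has mean at most $3-\gamma\Gamma/2$ and is subgaussian with variance proxy at most $10$. So we may take $\lambda=k\exp(-(\gamma\Gamma/2-3)^2/20)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
For a response $T$, define
\[
\LS_j(T)=\big(v,\ \E^{(j)}T-\Gamma\ip{u_j}v\big),\qquad v=\E^{(j)}[T(X-\Gamma u_j)].
\]
This map is linear, and $\LS_j(Y_j)=\theta_j$. By Bessel's inequality, $|\LS_j(T)|\le(\Gamma+2)\|T\|_{L^2(\Prb^{(j)})}$. We estimate $\LS_j(Y)$ by importance sampling with weight $e^{\Gamma\ip{u_j}X-\Gamma^2/2}$. One sample gives an unbiased estimate with mean squared norm $ne^{O(\Gamma^2)}$.

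\emph{Unknown noise.} The difference $Y-Y_j$ vanishes when $j$ wins, and its $L^4(\Prb^{(j)})$ norm is $O(k\Gamma)$. By H\"older's inequality, $|\LS_j(Y)-\theta_j|=O(k\Gamma^2\lambda^{1/4})=O(\beta)$. Take $\beta$ to be a small multiple of $\eps$ and apply Chebyshev's inequality.

\emph{Known noise.} Use the first part to obtain parameters $\theta'$ with error $e\le\gamma/8$. Now take $\beta$ to be a small constant. Let $Y_i'$ and $Y'$ be the responses under $\theta'$. By exchangeability, we can simulate $(X,Y')$ without knowing the order of the estimates. Update all $j$ simultaneously by
\[
\theta_j'\leftarrow\theta_j'+\LS_j(Y)-\LS_j(Y').
\]
For the analysis, generate $Y$ and $Y'$ from the same $(X,\xi)$. The new error is $\LS_j(\mathcal E)$, where $\mathcal E=(Y-Y')-(Y_j-Y_j')$. This variable vanishes when $j$ wins in both models. It is bounded by $2\max_i|Y_i-Y_i'|$, whose $L^4$ norm is $O(k\Gamma e)$. So the new error is $O(k\Gamma^2\lambda^{1/4})e\le e/4$.

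Run $m=\lceil\log_2(1/\eps)\rceil$ steps. In step $\ell$, allow sampling error $2^{-\ell}\gamma/16$ and failure probability $2^{\ell-m}/200$. By induction, the error after step $\ell$ is at most $2^{-\ell}\gamma/8$. Step $\ell$ needs $4^\ell2^{m-\ell}n(k/\Delta)^{O(\Delta^{-4})}$ samples, and $\sum_{\ell\le m}4^\ell2^{m-\ell}=O(\eps^{-2})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pairwise}}\label{sec:proofs}

It suffices to succeed with probability $0.9$. We then repeat $O(\log(1/\delta))$ times with error $\eps/3$, and return an output that is within $2\eps/3$, under the best matching, of more than half of the outputs.

\subsection{Proof of Theorem~\ref{thm:main}}
Padding the covariate if necessary, we assume $n\ge k$.

\begin{lemma}[Dimension Reduction]\label{lem:subspace}
Under Assumption~\ref{ass:sep}, for $\beta\in(0,1)$, we can find with probability $0.99$ a rank-$k$ orthogonal projection $\Pi$ with $\|w_i-\Pi w_i\|\le\beta$ for all $i$. This takes $n(k/\Delta)^{O(\Delta^{-4})}\beta^{-O(1)}$ samples and time $O(n^2)$ per sample.
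\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:win} with parameter $1$, and let $I$ be the winning index. Since $\Prb^{(j)}(I=j)\ge1/2$, Cauchy--Schwarz gives $\Prb(I=j)\ge e^{-\Gamma^2}/4$. Also $\Prb(Y\le-4\Gamma)\le\Prb(Y_1\le-4\Gamma)\le e^{-\Gamma^2}/8$. Put
\[
\varphi(y)=\tfrac12(y+4\Gamma)_+^2,\qquad \Sigma=\E[\varphi(Y)(XX^\top-I_n)].
\]
The matrix $\Sigma$ annihilates every vector orthogonal to all $w_i$, so its rank is at most $k$.

Fix a unit vector $v$, the noise, and the component of $X$ orthogonal to $v$. Then $\varphi(Y)$ is a convex function $f$ of $x=\ip vX$. Integrating by parts twice and dropping the nonnegative jumps of $f'$ gives $\E[f(x)(x^2-1)]\ge\E f''(x)$. Here $f''=\mathbf 1\{Y>-4\Gamma\}\ip{w_I}v^2$ almost everywhere. Therefore $\Sigma\succeq\frac18e^{-\Gamma^2}\sum_jw_jw_j^\top$.

By Fact~\ref{fact:top}, it suffices to estimate $\Sigma$ to error $\beta^2e^{-\Gamma^2}/16$. Replacing $\varphi$ by $\min\{\varphi,H\}$ changes $\Sigma$ by at most $\sqrt2\,\|\varphi(Y)^2\|_{L^2}/H\le\poly(k,\Gamma)/H$. After this truncation, each quadratic form of one sample has subexponential norm $O(H)$. Bernstein's inequality and a $\frac14$-net of the sphere \cite{Ver18} give error $O(H\sqrt{n/N})$ from $N\ge n$ samples. Take $H=e^{O(\Gamma^2)}/\beta^2$.
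\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the hyperparameters for dimension $k$ and separation $\Delta/2$, with $K=O(k/\Delta)$. Apply Lemma~\ref{lem:subspace} with $\beta=\min\{\zeta,1/t_0\}$. The pair $(\Pi X,Y)$ is a sample from a $k$-dimensional instance with regressors $\Pi w_i$ and noises $\xi_i+\ip{w_i-\Pi w_i}X$, which are independent of $\Pi X$.

Both (U) and (C) imply $\|w_i-w_l\|\ge\Delta$. The projected regressors are therefore $\Delta/2$-separated, and they satisfy (U) or (C) with $\Delta/2$. The added noise multiplies the moment generating function at $t$ by a factor in $[1,e^{t^2\beta^2/2}]$. Since the original noise is homogeneous, Condition~\ref{cond} holds.

Theorem~\ref{thm:coarse} now estimates every $w_i$ to error $2\zeta\le\gamma/32$, at cost $(k/\Delta)^{O(\Delta^{-4})}$. Theorem~\ref{thm:ls}, applied to the original instance, finishes the proof.
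\end{proof}

\subsection{Proof of Theorem~\ref{thm:pairwise}}\label{sec:pairwise}

Once the hull is known approximately, the weight $\omega$ makes all components comparable. The noise then breaks ties strongly enough for us to read off all of them at once.

\begin{proof}
After rescaling, $\operatorname{Var}(\xi_i-\xi_l)\ge\varsigma^2:=2(1-\rho)/B^2$. Decrease $\Delta$ so that $\Delta\le\varsigma/C'$ for a large constant $C'$, while keeping $1/\Delta=O(\bar\kappa)$. Choose $K=\Theta(\max\{n,k,1/\Delta,1/\eps\})$ with $K\ge1/\eps$, and put $\Xi=e^{a^2\Delta^2}=e^{C_\star S}\ge K$. Constants hidden in $\Xi^{O(1)}$ do not depend on $C'$.

\emph{All components are heavy.} Theorem~\ref{thm:coarse} gives a set $\wh R$ such that each $w_i$ is within $2\Delta$ of some $c_i\in\conv\wh R$. Run the experiment with this $\wh R$ and
\[
c=p=0,\qquad M=0,\qquad s=\sigma=1,\qquad r=\lceil16L/\Delta^2\rceil.
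\]
Since $h(U)\ge\ip{c_i}U$, we have $W_i\le\Xi^2$. Jensen's inequality gives $W_i\ge e^{-2S}$. By \eqref{eq:Z}, $\pi_i\ge\Xi^{-3}$ for every $i$. The Gaussian case of Theorem~\ref{thm:tilt} gives $\tau\le k\Xi^{-C'^2/8}$, so Lemma~\ref{lem:proj} holds with $\epsilon\le\Xi^{3-C'^2/8}$.

\emph{Regressors.} The angle between $\chi_i=(1,w_i)$ and $\chi_l$ has squared sine at least $\Delta^2/4$. So the normalized tensors $\chi_i^{\otimes r}/\|\chi_i\|^r$ have pairwise inner products at most $K^{-2}$ in absolute value. Also $\lambda_i/\|\chi_i\|^{2r}\le2r\epsilon\Xi^3$. Thus the Gram matrix of the vectors $v_i/\|\chi_i\|^r$ is within $1/2$ of the identity. The matrix $A_{r+1}$ contains the blocks
\[
N_0=\sum_i\pi_iv_iv_i^\top\succeq\tfrac12\Xi^{-3}I_k,\qquad N_\ell=\sum_i\pi_i(w_i)_\ell\,v_iv_i^\top\quad(\ell\in[n]).
\]
The vectors $o_i=\sqrt{\pi_i}N_0^{-1/2}v_i$ form an orthonormal basis of $\R^k$, and
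\[
D_\ell:=N_0^{-1/2}N_\ell N_0^{-1/2}=\sum_i(w_i)_\ell\,o_io_i^\top.
\]
The unknown factor $Z$ cancels in this expression, so $\wh A_{r+1}$ gives each $D_\ell$ to error $\epsilon\Xi^{O(1)}$. For $g\sim N(0,I)$, the eigenvalues $\ip g{w_i}$ of $\sum_\ell g_\ell D_\ell$ are $\Delta/(100k^2)$-separated with probability $0.99$. By Fact~\ref{fact:std}(e), we obtain $\pm o_i$, and then $(w_i)_\ell=o_i^\top D_\ell o_i$, to error $\epsilon\Xi^{O(1)}$.

\emph{Intercepts.} We have $o_i^\top(ZN_0)o_i=Z_i\big((1+\|w_i\|^2)^r-\lambda_i\big)$. This gives $Z_i$ to relative error $\epsilon\Xi^{O(1)}$. In \eqref{eq:Z}, the factor $\E e^{t\xi_i}$ is known, so it remains to estimate $W_i=W(w_i)$, where $W(w)=\E[\omega(U)e^{a\ip wU}]$. For $\|w-w_i\|\le\Delta$ we have $\E[\omega(U)^2e^{2a\ip wU}]\le\Xi^{18}$. This bounds both the gradient of $W$ and the variance of a simulation by $\Xi^{O(1)}$. Simulating $W$ at the estimate of $w_i$ therefore gives $W_i$ to relative error $\epsilon\Xi^{O(1)}$, and we solve \eqref{eq:Z} for $b_i$.

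For large $C'$, the total error is at most $1/\Xi\le\eps$. The cost is $e^{O(a^2)}=K^{O(\bar\kappa^4)}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The notation of this section is local, and we no longer rescale.

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Put $\alpha=B/2$ and $\eta=2\Delta^2/B$. Let
\[
w_i=(\alpha-\eta)e_0+\alpha e_i\quad(1\le i<k),\qquad w_k=\alpha e_0+v,
\]
where $v$ is supported on the remaining $n-k$ coordinates and $\|v\|\le5\eps\le\eta$. All norms lie in $[\alpha,B]$. We have $\ip{w_i}{w_k}=\alpha^2-\Delta^2\ge0$, and $\ip{w_i}{w_l}=\|w_i\|^2-\alpha^2$ for distinct $i,l<k$. So the regressors are uncovered.

Regressor $k$ wins only if $\eta X_0+\ip vX\ge\alpha\max_{1\le i<k}X_i$. The maximum exceeds $\sqrt{\log k}$ except with probability $e^{-k^{1/3}}$, and the left side has variance at most $2\eta^2$. Since $\alpha/\eta=\kappa^2/4$, regressor $k$ wins with probability at most $q=2k^{-\kappa^4/64}$.

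Let $f_v(x)=\max_i\ip{w_i}x$. Then $|f_v-f_{v'}|\le|\ip{v-v'}X|$, and the difference vanishes unless $k$ wins in one of the two models. The KL divergence between single samples is therefore
\[
\tfrac12\E(f_v-f_{v'})^2\le\tfrac12\sqrt3\,\|v-v'\|^2\sqrt{2q}=O\big(\eps^2k^{-\kappa^4/128}\big).
\]
A volume argument gives $(5/2)^{n-k}$ choices of $v$ at mutual distances greater than $2\eps$. A successful estimate determines which one was used. Fano's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sq}}

We hide one regressor, which has light noise, among coordinate regressors with heavy noise. The heavy noise will cancel the low-degree moments of the hidden regressor while revealing almost nothing else.

\begin{proof}
Let $c_0$ be a small absolute constant and put $\varrho=e^{-3A/c_0}$. Fix a fourth power $m$ with $\varrho m^{1/4}>100(3A+2)$, and put $\ell=m^{3/4}$. Take $k$ large in terms of $A$ and $m$, and put
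\[
y_0=\sqrt{\log k},\qquad y_1=C\sqrt A\,y_0,\qquad d=\lfloor k^{1/(100\ell)}\rfloor,\qquad D=\lfloor c_0y_0^2\rfloor,
\]
where $C$ is a large absolute constant. A greedy choice gives a family of $\Omega_m(d^{\varrho m})\ge k^{3A+2}$ sets $J\subseteq[d]$ of size $m$, with pairwise intersections at most $\varrho m$. Let $w_J=\mathbf 1_J/\sqrt m$.

\emph{The instances.} We use coordinates $x_0,\dots,x_d$, one coordinate $x_*$, and $k-2d-3$ dummy coordinates $x'_l$. Put
\[
Y^\circ=\max\Big\{\max_{0\le i\le d,\,\pm}(\pm x_i+\eta_{i,\pm}),\ \ip{w_J}x+2,\ \max_l(x'_l+2)\Big\},\qquad Y=Y^\circ-2+x_*+\upsilon,
\]
where $\upsilon$ is independent and uniform on $[-\frac12,\frac12]$. The $k$ regressors are $e_*\pm e_i$, $e_*+w_J$ and $e_*+e_l'$. They have squared norm $2$ and mutual inner products in $[0,3/2]$, so they are uncovered with $\Delta^2=1/2$.

The noise is $\eta_{i,\pm}=\max\{\delta_{i,\pm},\mathsf m_{i,\pm}\}$ with constants $\delta_{i,\pm}\in[1,2]$. Here $\mathsf m$ is the coordinatewise maximum of a Poisson process on $[0,\infty)^{2d+2}$ with a finite intensity $\Lambda_J$, and $\mathsf m=0$ if the process is empty. The null model omits $w_J$ and uses an intensity $\Lambda_0$.

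Put $z_{i,\pm}=y\mp x_i$. For a signed measure $\mu$, write $\wh\mu(x,y)=\mu\{\alpha:\alpha\le z\}$. Let $F_J(y\mid x)$ and $F_0(y\mid x)$ be the conditional distribution functions of $Y^\circ$. Both vanish outside $\mathcal D=\{|x_i|\le y-1\text{ for }0\le i\le d\}$. If $\Lambda_J$ and $\Lambda_0$ have equal mass, the Poisson void probability gives
\begin{equation}\label{eq:FJ}
F_J=F_0\cdot\mathbf 1\{\ip{w_J}x\le y-2\}\cdot\exp\big(\wh\Lambda_J-\wh\Lambda_0\big).
\end{equation}

\emph{Step 1: moment matching.} Let $\phi$ be the standard Gaussian density and put $R=\sqrt D$. Fix a smooth $\chi\ge0$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $y\ge y_0-1$, let $p_y$ be the polynomial of degree at most $D$ with
\[
\int\chi(u)p_y(u)u^i\,du=\int_{y-2}^\infty(s/R)^i\phi(s)\,ds\qquad(0\le i\le D).
\]
Put $c(s,y)=\chi(s/R)p_y(s/R)/(R\phi(s))$ and $g_y(s)=c(s,y)-\mathbf 1\{s>y-2\}$. By construction, $g_y$ is orthogonal under $\phi$ to all polynomials of degree at most $D$.

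Since $(s/R)^i\le2^De^{s^2/8}$, the right sides above are at most $e^{O(D)-y^2/3}$. The Gram matrix of the system has inverse of norm $e^{O(D)}$. This is because a polynomial of degree $D$ and unit norm in $L^2[-\frac12,\frac12]$ has coefficients $e^{O(D)}$, as its Legendre expansion shows. Also $1/\phi=e^{O(D)}$ on $[-R,R]$, and each derivative in $s$ or $y$ costs only a factor $\poly(D,y)$. So for small $c_0$, all partial derivatives of $c$ of order at most $m+2$ are bounded by $e^{-y^2/4}$. As $R<y-2$, we have $|g_y|\le1$ and
\begin{equation}\label{eq:g}
\mathbf 1\{s\le y-2\}\,(1+c(s,y))=1+g_y(s).
\end{equation}

\emph{Step 2: a signed noise measure.} The $m+2$ variables $z_{0,+}$, $z_{0,-}$ and $(z_{i,+})_{i\in J}$ determine $y=(z_{0,+}+z_{0,-})/2$ and $(x_i)_{i\in J}$ linearly. Regard $\log(1+c(\ip{w_J}x,y))$ as a function of these variables, and multiply it by a smooth cutoff with derivatives $O_m(1)$. The cutoff equals $1$ when $y\in[y_0,y_1]$ and all variables lie in $[1,2y-1]$. It vanishes unless $y\in[y_0-1,y_1+1]$ and all variables lie in $[0,2y]$. Call the product $f$.

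Let $\mu_J$ be the signed measure on these $m+2$ coordinates whose density is the full mixed derivative of $f$. The other coordinates are set to $0$. Then $\wh\mu_J=\log(1+c)$ on $\mathcal D$ for $y\in[y_0,y_1]$. Since $f$ has compact support, $\mu_J$ has zero mass and zero one-dimensional marginals.

Let $H$ range over $2y_0,4y_0,\dots$, up to the first value that is at least $2y_1+2$. Put $\beta_H=e^{-H^2/80}$. Each $y\in[y_0-1,y_1+1]$ has an $H$ in $[2y,4y]$, so the derivative bounds give
\begin{equation}\label{eq:dom}
|\mu_J|\le\sum_H4^{-m}\beta_H\operatorname{Unif}[0,H]^{m+2}.
\end{equation}

\emph{Step 3: restoring positivity.} Write $\mu\vee\mu'$ for the image of $\mu\otimes\mu'$ under the coordinatewise maximum. This operation is bilinear, and $\wh{\mu\vee\mu'}=\wh\mu\,\wh{\mu'}$. Write $J=\{i_1<\dots<i_m\}$ and $H_p=H(1+p/m)$ for $p\in[m]$. We use three measures, in which all unmentioned coordinates are $0$.
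\begin{itemize}
\item $\mathsf u$ is uniform on $[0,H]^2$ in the coordinates $(0,\pm)$.
\item $\nu_p$ picks one of the coordinates $(i_p,\pm)$ at random and makes it uniform on $[0,H_p]$.
\item $\lambda_p$ lives on the triangle with vertices $(0,0),(2H_p,0),(0,2H_p)$ in the coordinates $(0,\pm)$. It is the sum of the uniform laws on the two legs, minus the uniform law on the hypotenuse.
\end{itemize}
Direct calculation gives, on $\mathcal D$,
\begin{equation}\label{eq:flat}
\wh\lambda_p=\min\Big\{1,\frac y{H_p}\Big\},\qquad \wh\nu_p-\wh\lambda_p=-\frac{(|x_{i_p}|-|H_p-y|)_+}{2H_p}.
\end{equation}
For $T\subseteq[m]$, define
\[
\Theta_{H,T}=\mathsf u\vee\bigvee_{p\in T}(\nu_p-\lambda_p)\vee\bigvee_{p\notin T}\lambda_p .
\]
This measure has total variation at most $4^m$, and all its coordinates are at most $4H$. It depends on $J$ only through $(i_p)_{p\in T}$. The sum $\sum_T\Theta_{H,T}=\mathsf u\vee\bigvee_p\nu_p$ is a probability measure that dominates $4^{-m}\operatorname{Unif}[0,H]^{m+2}$. Now put
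\[
\Lambda_0=\sum_H\beta_H\sum_{|T|\le\ell}\ \sum_{(i_p)_{p\in T}}|\Theta_{H,T}|,\qquad
\Lambda_J=\Lambda_0+\mu_J+\sum_H\beta_H\sum_{|T|>\ell}\Theta_{H,T},
\]
where the innermost sum in $\Lambda_0$ runs over all tuples of distinct indices in $[d]$. So $\Lambda_0$ does not depend on $J$. Moreover, $\Lambda_J$ is the sum of
\[
\Lambda_0-\sum_H\beta_H\sum_{|T|\le\ell}\Theta_{H,T}\qquad\text{and}\qquad\mu_J+\sum_H\beta_H\sum_T\Theta_{H,T}.
\]
The first is nonnegative by definition and the second by \eqref{eq:dom}. Thus $\Lambda_J\ge0$.

\emph{Step 4: the noise is valid.} Every one-dimensional marginal of $\lambda_p$ is the unit mass at $0$. The same is true of $\nu_p$ outside the coordinates $(i_p,\pm)$. So $\Theta_{H,T}$ has zero mass and zero one-dimensional marginals when $|T|\ge2$. Hence $\Lambda_J$ and $\Lambda_0$ have the same mass and the same one-dimensional marginals. In particular, the law of each $\mathsf m_{i,\pm}$ does not depend on $J$.

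Since $d^\ell\le e^{H^2/400}$, the part of $\Lambda_0$ at scale $H$ has mass at most $e^{-H^2/120}$. Therefore $\Prb(\mathsf m_{i,\pm}>s)\le\sum_{H\ge s/4}e^{-H^2/120}$. This tail is subgaussian with an absolute constant, and $\E\mathsf m_{i,\pm}\le1/2$. By continuity, we can choose $\delta_{i,\pm}\in[1,2]$, independently of $J$, so that $\E\eta_{i,\pm}=2$. All noises are then centered and $B$-subgaussian for an absolute constant $B$.

\emph{Step 5: queries.} Fix $y\in[y_0,y_1]$. By \eqref{eq:flat}, $\wh\Theta_{H,T}$ vanishes on $\mathcal D$ unless $|x_{i_p}|>|H_p-y|$ for all $p\in T$. For $|T|>\ell$, the equal spacing of the $H_p$ gives
\[
\sum_{p\in T}(H_p-y)^2\ge\frac{H^2}{m^2}\cdot\frac{\ell^3}{12}\ge\frac{m^{1/4}y_0^2}3 .
\]
So all these terms vanish outside a set of $x$ of probability $O_{m,A}(k^{-m^{1/4}/6})$. Outside that set, \eqref{eq:FJ} and \eqref{eq:g} give $F_J-F_0=F_0\,g_y(\ip{w_J}x)$.

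The other values of $y$ are negligible. The dummy regressors make the integral of $\E|F_J-F_0|$ over $y<y_0$ at most $e^{-k^{1/3}}$. Subgaussian tails make the integral over $y>y_1$ at most $k^{-2A}$.

Since $x_*$ is observed, a query is a function $\Psi(x,Y^\circ+\upsilon)$. The density of $Y^\circ+\upsilon$ given $x$ is $F(y+\frac12\mid x)-F(y-\frac12\mid x)$. It follows that
\[
\big|\E_J\Psi-\E_0\Psi-\ip{\mathsf h}{G_J}\big|\le k^{-A}/2,
\]
where
\[
\mathsf h=\big(\Psi(x,y-\tfrac12)-\Psi(x,y+\tfrac12)\big)F_0(y\mid x),\qquad G_J=g_y(\ip{w_J}x),
\]
and the inner product integrates over Gaussian $x$ and Lebesgue measure on $[y_0,y_1]$.

The function $\mathsf h$ does not depend on $J$. We have $\|\mathsf h\|^2\le4y_1$ and $\|G_J\|^2\le y_1$. By Fact~\ref{fact:std}(f), $|\ip{G_J}{G_{J'}}|\le y_1\varrho^{D+1}\le y_1k^{-3A}$ for $J\ne J'$. Suppose that $q$ sets have $|\ip{\mathsf h}{G_J}|\ge k^{-A}/2$. Applying Cauchy--Schwarz to the signed sum of their functions $G_J$ gives
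\[
q^2k^{-2A}/4\le4y_1^2\,(q+q^2k^{-3A}),\qquad\text{so}\qquad q\le k^{2A+1}.
\]

Now choose $J$ uniformly from the family, and answer every query with its null expectation. If there are at most $k^A$ queries, all these answers are valid with probability at least $1-1/k$. The resulting output is independent of $J$. It is correct for at most one $J$, because $e_*+w_J$ is at distance at least $1$ from every regressor of any other instance. The algorithm therefore succeeds with probability at most $2/k$.
\end{proof}

\end{document}
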